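\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf \S\,#1}\par\nopagebreak\medskip}
\begin{document}

\title{Odd degree descent of sesquilinear forms\\ without dividing by 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract } Bayer-Fluckiger and Moldovan proved analogues of Springer's theorem and of Witt's cancellation theorem for sesquilinear forms in characteristic different from $2$. We prove Springer's theorem in every characteristic and over every semilocal ring, or more generally every LG ring: two systems of sesquilinear or quadratic forms that become isometric over an \'etale or monogenic algebra of odd rank are isometric. We show that this fails for algebras with two generators, even over a finite local ring. We also determine which sesquilinear forms can be cancelled over a henselian local ring.

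\bigskip

{\bf Introduction}

By Springer's theorem, quadratic forms that become isometric over a field extension of odd degree are isometric. Bayer-Fluckiger and Lenstra [5] proved the same for hermitian forms. Bayer-Fluckiger and Moldovan ([6], theorems 7.1 and 8.2) did so for sesquilinear forms without symmetry, over fields of characteristic different from $2$ and over the integers of non-dyadic local fields. Later work treats systems of forms [3], hermitian forms over hereditary orders [2], and Witt groups of algebras with involution under \'etale or monogenic extensions of semilocal rings ([4], \S 7). In all these results $2$ is invertible. Without this assumption there are results for particular kinds of forms over fields (see [1], [7], [12]). There is also the theorem of Gille and Neher on the isotropy of one nonsingular quadratic form over a semilocal or LG ring ([10], [11]).

Our main result (theorem 6.1) makes no assumption on $2$, on the residue fields or on the forms. It holds over any LG ring $R$, for any system of sesquilinear and quadratic forms on a finitely generated module, and for any $R$-algebra $S$ of odd rank whose geometric fibres are generated by one element. This class includes the \'etale and the monogenic algebras. Among the consequences (\S 7) are Springer's theorem for sesquilinear forms in characteristic $2$ and over dyadic integers, and self-dual normal bases for Galois extensions of odd order of LG rings.

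One would like to drop the condition on $S$ as well. This is impossible: descent fails for a complete intersection of rank $9$ with two generators over a finite local ring (theorem 8.1). We do not know whether the condition can be dropped when $2$ is invertible.

The usual proof of such theorems applies a Scharlau transfer and then cancels. Cancellation is not available here: over a henselian local ring it holds exactly for the \emph{even} forms (theorem 3.1, which sharpens theorems 6.1 and 8.1 of [6]). We use instead a degenerate transfer, and eliminate its superfluous part by an explicit formula (\S 2, \S 4, \S 5). The polynomial identity behind this transfer is the classical one for the Bezoutian in the Routh--Hurwitz problem (cf.\ [13]). From [11] we borrow the use of open subschemes of affine space over LG rings. Enlarging the residue fields by an auxiliary extension of odd degree is a standard device (cf.\ [4], \S 7).

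\sect{1. Systems of forms}

Let $R$ be a commutative ring and $A$ an associative $R$-algebra. Fix a family $(N_i)_{i\in I}$ of $R$-modules, and declare each index $i$ to be either bilinear or quadratic. A \emph{system} $(V,s)$ consists of a right $A$-module $V$, finitely generated over $R$, and for each $i\in I$ an $R$-bilinear map $s_i:V\times V\to N_i$ or an $R$-quadratic map $s_i:V\to N_i$, according to the type of $i$. An \emph{isometry} is an $A$-linear bijection preserving every $s_i$. We often write $V$ for $(V,s)$ and $-V$ for $(V,-s)$. Orthogonal sums are denoted by $\perp$.

If $\sigma$ is an $R$-linear involution of $A$, a sesquilinear form over $(A,\sigma)$ is a system with one bilinear index and $N_i=A$, and the two notions of isometry agree. Families of sesquilinear forms are covered in the same way. So are bilinear and quadratic forms invariant under a group $G$, with $A=R[G]$ and $N_i=R$. We assume no projectivity, reflexivity or unimodularity.

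A submodule is \emph{totally isotropic} if all the $s_i$ vanish on it. Two submodules are \emph{orthogonal} if all the bilinear maps $s_i$, and the polar maps $b_i$ of the quadratic ones, vanish on them in both orders.

For a commutative $R$-algebra $T$, the module $V_T=V\otimes_RT$ carries a system $s_T$ over $A\otimes_RT$ with values in the modules $N_i\otimes_RT$. For a quadratic index it is given by
$$s_{i,T}\Big(\sum_j v_j\otimes a_j\Big)=\sum_j s_i(v_j)\otimes a_j^2+\sum_{j<l}b_i(v_j,v_l)\otimes a_ja_l .$$
When two systems $V$ and $V'$ are given, $X(T)$ denotes the set of isometries $V_T\to V'_T$.

\sect{2. Eliminating totally isotropic summands}

Both Witt's and Springer's theorem will be reduced to the following observation, which is a version of the Schur complement.

\textbf{2.1. Lemma } \textit{Let $W=U_1\oplus P\oplus U_2$ and $W'=U_1'\oplus P'\oplus U_2'$ be systems, decomposed into $A$-submodules. Suppose that $U_1,U_2$ are totally isotropic and orthogonal to $P$, and that $U_1',U_2'$ are totally isotropic and orthogonal to $P'$. Let $g:W\to W'$ be an isometry and set
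$$\Gamma=\{y\in U_1\oplus P \mid gy\in P'\oplus U_2'\}.$$
For $y\in\Gamma$ let $\alpha(y)$ be the component of $y$ in $P$, and $\beta(y)$ the component of $gy$ in $P'$. If $\alpha:\Gamma\to P$ and $\beta:\Gamma\to P'$ are bijective, then $\beta\alpha^{-1}:P\to P'$ is an isometry.}

\textbf{Proof. } The maps $\alpha$ and $\beta$ are $A$-linear. For $y,z\in\Gamma$ and a bilinear index $i$ we have
$$s_i(\alpha y,\alpha z)=s_i(y,z)=s_i'(gy,gz)=s_i'(\beta y,\beta z).$$
The computation for a quadratic index is the same.

\sect{3. Witt's cancellation theorem}

In this section $R$ is a henselian local ring, for instance a field or a complete discrete valuation ring, and all indices are bilinear. We call a system $(V,s)$ \emph{even} if there is $c\in\End_A(V)$ such that
$$s_i(cx,y)+s_i(x,cy)=s_i(x,y)\qquad\text{for all } x,y\in V \text{ and } i\in I.$$
We call it \emph{hyperbolic} if $V$ is the direct sum of two totally isotropic submodules. A hyperbolic system is even: take for $c$ one of the two projections. An orthogonal summand of an even system is even: compose $c$ with the projection onto the summand.

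\textbf{3.1. Theorem } \textit{For a system $V$ the following are equivalent:}

\textit{(i) For all systems $V_1$ and $V_2$, if $V_1\perp V\simeq V_2\perp V$ then $V_1\simeq V_2$.}

\textit{(ii) $V$ is even.}

If the centre of $A$ contains an element $a$ with $a+\sigma(a)=1$, then every sesquilinear form over $(A,\sigma)$ is even. We thus recover theorems 6.1 and 8.1 of [6], as well as cancellation over henselian rings in which $2$ is invertible (cf.\ [9]). Note that in (i) the systems $V_1$ and $V_2$ need not be even. The proof that (ii) implies (i) is the classical argument with Eichler transformations (cf.\ [16]), carried out in the category of double arrows of [6], in the variant of [3].

\textbf{Proof. } Assume (i). The form $\langle1,-1,1\rangle$ over $\mathbb Z$ has the basis $(1,1,1)$, $(1,1,0)$, $(0,1,1)$. The first vector has length $1$ and is orthogonal to the other two, which are isotropic. Tensoring with $V$ gives $V\perp -V\perp V\simeq H\perp V$ with $H$ hyperbolic. Hence $V\perp-V\simeq H$, and $V$ is even. If $V$ is a sesquilinear form, this argument involves only sesquilinear forms.

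Assume (ii). Then $V\perp-V$ is the direct sum of the totally isotropic submodules $\{(x,x)\}$ and $\{(cx,cx-x)\}$. It therefore suffices to cancel a nonzero hyperbolic system $H=Q_1\oplus Q_2$.

Consider the following additive category. An object is a pair $Q=(Q_1,Q_2)$ of $A$-modules, finitely generated over $R$, with bilinear maps $s_i$ from $Q_1\times Q_2$ and from $Q_2\times Q_1$ to $N_i$. A morphism $Q\to Q'$ is a pair of $A$-linear maps $f_1:Q_1\to Q_1'$ and $f_2:Q_2'\to Q_2$ satisfying
$$s_i(f_1x,y)=s_i(x,f_2y),\qquad s_i(y,f_1x)=s_i(f_2y,x).$$
The duality is $Q^*=(Q_2,Q_1)$, $(f_1,f_2)^*=(f_2,f_1)$. A system $P$ gives the object $(P,P)$, which equals its dual and which we again call $P$. Isometries $g$ correspond to the isomorphisms $f=(g,g^{-1})$, that is, to those with $f^*=f^{-1}$. The system $H$ gives $Q\oplus Q^*$ with the standard hyperbolic form.

An idempotent of $\End(Q)$ splits $H$ into an orthogonal sum of two hyperbolic systems. By induction on the minimal number of generators of $H$ over $R$, we may assume that $\End(Q)$ has no nontrivial idempotent. Every $d\in\End(Q)$ is integral over $R$. As $R$ is henselian, $R[d]$ is then local, so $d$ or $1-d$ is invertible. Thus $\End(Q)$ and $\End(Q^*)$ are local rings.

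Let $g:Q\oplus V_1\oplus Q^*\to Q\oplus V_2\oplus Q^*$ be an isometry. Let $(v_1,v_0,v_2)$ and $(w_1,w_0,w_2)$ be the first and last columns of its matrix. Then
$$w_2^*v_1+w_0^*v_0+w_1^*v_2=1,\qquad w_2^*w_1+w_0^*w_0+w_1^*w_2=0 .$$
The endomorphism $v_1$ of $Q$ consists of the component $Q_1\to Q_1$ of $g$ and the component $Q_2\to Q_2$ of $g^{-1}$. If both are bijective, so are the maps $\alpha$ and $\beta$ of lemma 2.1, and $V_1\simeq V_2$. It remains to make $v_1$ invertible.

If $v_2:Q\to Q^*$ is invertible, compose $g$ with the isometry
$$(x_1,x_0,x_2)\mapsto(v_2^{-1}x_2,\ x_0,\ v_2^*x_1).$$
Suppose that neither $v_1$ nor $v_2$ is invertible. Since the endomorphism rings are local, neither has a left inverse. The first relation then shows that $w_0^*v_0$ is invertible. By the second relation,
$$(x_1,x_0,x_2)\mapsto(x_1-w_0^*x_0+w_2^*w_1x_2,\ x_0+w_0x_2,\ x_2)$$
is an isometry. Composing $g$ with it replaces $v_1$ by $v_1-w_0^*v_0+w_2^*w_1v_2$, which is invertible.

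\sect{4. A transfer for algebras with one generator}

Let $R$ be any commutative ring and $S$ a commutative $R$-algebra, locally free of odd rank $n=2m+1$. Let $V$, $V'$ be systems and $g\in X(S)$. We attach an element of $X(R)$ to $g$ and a suitable generator of $S$.

Let $t$ generate the algebra $S$, and let $f$ be its characteristic polynomial, so that $S=R[Y]/(f)$. Write
$$f(Y)=f_0(Y^2)+Yf_1(Y^2),\qquad h=f_1(t^2).$$
The polynomial $f_1$ is monic of degree $m$, and $\deg f_0\le m$. Let $e:S\to R$ be the linear form with $e(t^j)=0$ for $0\le j<2m$ and $e(t^{2m})=1$. The pairing $(a,b)\mapsto e(ab)$ is perfect. For any $R$-module $M$ we also write $e$ for $\id\otimes e:M\otimes_RS\to M$.

\textbf{4.1. Lemma } \textit{There exist $\kappa_{ij}\in R$, for $0\le i,j<m$, such that for all $a,b\in S$}
$$e(hab)=e(ha)e(hb)+\sum_{i,j}\kappa_{ij}\Big(e(t^{2i+1}a)\,e(t^{2j}b)+e(t^{2i}a)\,e(t^{2j+1}b)\Big).$$

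\textbf{Proof. } Define polynomials $\kappa$ and $\Omega$ by
$$\kappa(Y,Z)=\frac{f_0(Y)f_1(Z)-f_1(Y)f_0(Z)}{Y-Z}=\sum_{0\le i,j<m}\kappa_{ij}Y^iZ^j,$$
$$\Omega(Y,Z)=f_1(Y^2)f_1(Z^2)+(Y+Z)\,\kappa(Y^2,Z^2).$$
Then $(Y-Z)\Omega=f(Y)f_1(Z^2)-f_1(Y^2)f(Z)$. Hence the image $\omega$ of $\Omega$ in $S\otimes_RS$ satisfies $(1\otimes b)\omega=(b\otimes1)\omega$ for all $b\in S$. The second summand of $\Omega$ has degree less than $2m$ in $Z$, so $(\id\otimes e)(\omega)=h$. The right-hand side of the formula is therefore
$$(e\otimes e)\big((a\otimes b)\omega\big)=(e\otimes e)\big((ab\otimes1)\omega\big)=e(hab).$$

Suppose now that $t$ is invertible. For $-1\le j\le 2m$ and $y\in V_S$, set
$$\theta_j(y)=\begin{cases}e(t^jy)\in V&\text{if $j$ is odd,}\\ e(t^jgy)\in V'&\text{if $j$ is even.}\end{cases}$$
We say that $t\in S$ is \emph{admissible} for $g$ if it is an invertible generator of $S$ and the two maps
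$$\Theta_-=(\theta_{-1},\theta_0,\dots,\theta_{2m-1}),\qquad \Theta_+=(\theta_0,\theta_1,\dots,\theta_{2m})$$
are bijective. This property is preserved by any base change $R\to T$.

\textbf{4.2. Proposition } \textit{An admissible element $t$ determines an isometry $x(g,t)\in X(R)$, whose formation commutes with base change.}

\textbf{Proof. } Let $\lambda:S\to R$ be the linear form $\lambda(a)=e(ha)$. The elements $h,1,t,\dots,t^{2m-1}$ form a basis of $S$. The dual basis for the pairing $e(ab)$ has the shape $1,u_0,\dots,u_{2m-1}$, so that
$$a=e(ha)+\sum_{j=0}^{2m-1}e(t^ja)\,u_j\qquad\text{for all } a\in S.$$
Let $S_1$ be the span of the $u_j$ with $j$ even, and $S_2$ the span of those with $j$ odd. By lemma 4.1, both are totally isotropic for the form $\lambda(ab)$ and orthogonal to $1$. Moreover $\lambda(1)=1$.

Regard $V_S$ and $V'_S$ as systems over $A$ by composing their maps with $\id\otimes\lambda$. Then $g$ is an isometry of these systems, and the decompositions
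$$V_S=(V\otimes S_1)\oplus V\oplus(V\otimes S_2),\qquad V'_S=(V'\otimes S_1)\oplus V'\oplus(V'\otimes S_2)$$
are as in lemma 2.1. The middle summands carry the original systems. In the notation of that lemma, $\Gamma$ is the common kernel of $\theta_0,\dots,\theta_{2m-1}$, and $\alpha(y)=e(hy)$, $\beta(y)=e(hgy)$.

Now $h-t^{2m}$ is a linear combination of $1,t^2,\dots,t^{2m-2}$. Since $th=-f_0(t^2)$, the element $h+f(0)t^{-1}$ is a linear combination of $t,t^3,\dots,t^{2m-1}$. Hence on $\Gamma$ we have
$$\alpha=-f(0)\,\theta_{-1},\qquad\beta=\theta_{2m}.$$
As $t$ is invertible, so is $f(0)$. The bijectivity of $\Theta_-$ and $\Theta_+$ thus implies that of $\alpha$ and $\beta$, and we put $x(g,t)=\beta\alpha^{-1}$. Explicitly,
$$x(g,t)(v)=-f(0)^{-1}\,\theta_{2m}\,\Theta_-^{-1}(v,0,\dots,0),$$
and this formula commutes with base change.

\textbf{4.3. Lemma } \textit{Admissibility is an open condition. That is, for every $t\in S$ there is an open subscheme $O\subset\mathrm{Spec}\,R$ such that $t$ becomes admissible over an $R$-algebra $T$ if and only if $\mathrm{Spec}\,T\to\mathrm{Spec}\,R$ factors through $O$.}

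\textbf{Proof. } Being an invertible generator is an open condition, so we may assume that $t$ is one. The cokernels of $\Theta_\pm$ are finitely generated and commute with base change. Hence the surjectivity of $\Theta_\pm$ is an open condition, and it suffices to show that surjectivity implies bijectivity.

The source of $\Theta_\pm$ is isomorphic to $V^n$ and its target to $V^a\oplus V'^{\,b}$, with $a+b=n$. By means of $g$ we have $V^n\simeq V'^{\,n}$ as $R$-modules. So the direct sum of $n$ copies of $\Theta_\pm$ is a map between isomorphic finitely generated $R$-modules. Such a map is injective as soon as it is surjective.

\sect{5. Admissible generators over a field}

A finite locally free commutative $R$-algebra $S$ is called \emph{curvilinear} if $S\otimes_R\overline{R/\mathfrak m}$ is generated by one element for every maximal ideal $\mathfrak m$. Equivalently, each of these algebras is a product of algebras $\overline{R/\mathfrak m}\,[\varepsilon]/(\varepsilon^d)$. \'Etale algebras and monogenic algebras are curvilinear.

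\textbf{5.1. Proposition } \textit{Let $R=k$ be a field, $S$ a curvilinear $k$-algebra of odd dimension $n$, and $g\in X(S)$. Let $r=\dim_kV$.}

\textit{(i) If $k$ has more than $(r+1)n^2$ elements, then some $t\in S$ is admissible for $g$.}

\textit{(ii) If $g$ comes from $X(k)$, then every invertible generator of $S$ is admissible for $g$.}

The proof rests on a twisted Vandermonde determinant. For a sequence $\gamma=(\gamma_0,\dots,\gamma_{n-1})$ in $\GL_r(S)$ and $t\in S$, let $D(t;\gamma)$ be the determinant, in fixed bases, of the $k$-linear map
$$(k^r)^n\to S^r,\qquad(v_0,\dots,v_{n-1})\mapsto\sum_{j=0}^{n-1}t^j\gamma_jv_j .$$
It is a polynomial of degree at most $rn(n-1)/2$ in the coordinates of $t$.

\textbf{5.2. Lemma } \textit{If $S$ is curvilinear, the polynomial $D(t;\gamma)$ is not zero.}

\textbf{Proof. } We may assume that $k$ is algebraically closed and that $S=\prod_{\nu=1}^lk[\varepsilon]/(\varepsilon^{n_\nu})$. For $\rho\in k$, let $\pi_\rho$ be the endomorphism of $S$ given by $\varepsilon\mapsto\rho\varepsilon$ on each factor. If $D(t;\pi_0\gamma)\neq0$, then $D(t;\pi_\rho\gamma)\ne0$ for some $\rho\ne0$. For such a $\rho$ the map $\pi_\rho$ is an automorphism, so $D(\pi_\rho^{-1}t;\gamma)\neq0$. We may therefore assume that the component $\gamma_{j\nu}$ of $\gamma_j$ in the $\nu$-th factor lies in $\GL_r(k)$, for all $j$ and $\nu$.

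Take $t=(\tau_\nu(1+\varepsilon))_\nu$, with indeterminates $\tau_1,\dots,\tau_l$. The matrix has $l$ block rows and $n$ block columns, and its block $(\nu,j)$ is $\tau_\nu^j$ times a constant matrix. Expand the determinant along the block rows by Laplace's rule. A term of the expansion assigns $rn_\nu$ columns to each block row $\nu$. It is a scalar multiple of the monomial in which the exponent of $\tau_\nu$ is the sum of the indices $j$ of these columns.

The lexicographically smallest monomial arises from exactly one term. This term assigns the first $n_1$ block columns to $\nu=1$, the next $n_2$ to $\nu=2$, and so on. Up to sign, its coefficient is the product of the determinants of the maps
$$(v_j)_{j\in J_\nu}\mapsto\sum_{j\in J_\nu}(1+\varepsilon)^j\gamma_{j\nu}v_j\ \in\ \big(k[\varepsilon]/(\varepsilon^{n_\nu})\big)^r,$$
where $J_\nu$ is a set of $n_\nu$ consecutive integers. These maps are bijective, because $n_\nu$ consecutive powers of $1+\varepsilon$ form a basis of $k[\varepsilon]/(\varepsilon^{n_\nu})$.

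\textbf{Proof of proposition 5.1. } Choose bases of $V$ and $V'$, so that $g\in\GL_r(S)$. Let $t$ be an invertible generator, and identify $S$ with its dual by means of $e$. The transpose of $\theta_j$ is then $v\mapsto t^jv$ for $j$ odd, and $v\mapsto t^jg^{\top}v$ for $j$ even. Put
$$\gamma^+=(g^\top,1,g^\top,\dots,g^\top),\qquad\gamma^-=(1,g^\top,1,\dots,1).$$
Then $\Theta_\pm$ is bijective if and only if $D(t;\gamma^\pm)\ne0$; for $\Theta_-$, multiply the transpose by $t$. If $g\in\GL_r(k)$, both conditions hold because $1,t,\dots,t^{n-1}$ is a basis of $S$. This proves (ii).

In general, $t$ is admissible if and only if four polynomials are nonzero at $t$: the norm of $t$, the determinant of $1,t,\dots,t^{n-1}$, and the two polynomials $D(t;\gamma^\pm)$. By lemma 5.2, their product is a nonzero polynomial. Its degree is at most $n+(2r+1)n(n-1)/2\le(r+1)n^2$, and (i) follows.

\sect{6. Springer's theorem over LG rings}

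A commutative ring $R$ is an \emph{LG ring} if every polynomial in several variables over $R$ that takes a nonzero value over each residue field $R/\mathfrak m$, for $\mathfrak m$ maximal, takes an invertible value over $R$ (cf.\ [8], [11]). Semilocal rings and rings of dimension zero are examples.

\textbf{6.1. Theorem } \textit{Let $R$ be an LG ring and $S$ a curvilinear $R$-algebra of odd rank. Let $V$ and $V'$ be two systems. If $V_S$ and $V'_S$ are isometric, then so are $V$ and $V'$.}

We use the LG property in the following known form.

\textbf{6.2. Lemma } \textit{Let $R$ be an LG ring and $\mathcal W$ an open subscheme of an affine space over $R$. If $\mathcal W(R/\mathfrak m)\neq\emptyset$ for every maximal ideal $\mathfrak m$, then $\mathcal W(R)\neq\emptyset$.}

\textbf{Proof. } Consider the polynomials $F$ whose nonvanishing locus lies in $\mathcal W$. Their values at $R$-points generate the unit ideal, and finitely many of them, say $F_1,\dots,F_l$, suffice for this. With new variables $Y_i$, the polynomial $\sum Y_iF_i$ takes a nonzero value over each residue field. Hence it takes an invertible value over $R$, and this gives a point of $\mathcal W(R)$.

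In particular, a finite locally free module $M$ of rank $n$ over an LG ring is free. Indeed, choose a surjection $R^d\to M$ and apply the lemma to the scheme of $n$-tuples in $R^d$ whose images generate $M$.

\textbf{Proof of theorem 6.1. } Let $n$ be the rank of $S$ and let $g\in X(S)$. Suppose that $V$ is generated over $R$ by $r\ge1$ elements, and put $q_0=(r+1)n^2$. Call a field \emph{small} if it has at most $q_0$ elements. If $R$ had no small residue field, the results of \S 4 and \S 5 together with lemma 6.2 would give the theorem at once. In general we pass through an auxiliary algebra $R'$.

Choose a prime $p>q_0$ that divides none of the integers $|\GL_r(\F_q)|$ with $q\le q_0$. It is odd. For a prime $\ell\le q_0$, the field $\F_{\ell^p}$ has more than $\ell$ elements of norm $1$, so one of them lies outside $\F_\ell$. Its minimal polynomial has degree $p$ and constant term $-1$. By the Chinese remainder theorem, there is a monic $\Phi\in\mathbb Z[Y]$ of degree $p$, with $\Phi(0)=-1$, which is irreducible modulo every prime $\ell\le q_0$. As $p>q_0$, it is irreducible over every small field. Put $R'=R[Y]/(\Phi)$, and let $\zeta$ be the class of $Y$. It is an invertible generator of $R'$.

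Let $L=2q_0^{pr^2}+1$. For a commutative $R$-algebra $T$, let $\mathcal W(T)$ be the set of $L$-tuples $(t_1,\dots,t_L)$ in $S\otimes R'\otimes T$ with the following two properties.

(a) Over the base ring $R'\otimes T$, each $t_i$ is admissible for $g$. We write $x(t_i)=x(g,t_i)\in X(R'\otimes T)$.

(b) Over the base ring $T$, the generator $\zeta$ of $R'\otimes T$ is admissible for
$$y=x(t_1)\,x(t_2)^{-1}x(t_3)\cdots x(t_{L-1})^{-1}x(t_L)\ \in X(R'\otimes T).$$

Since $S$ is free, all $L$-tuples are the points of an affine space over $R$. Condition (a) defines an open subscheme of it, by lemma 4.3 and because the finite morphism $\mathrm{Spec}(R'\otimes T)\to\mathrm{Spec}\,T$ is closed. By the same lemma, applied on affine open subsets, condition (b) defines an open subscheme $\mathcal W$ of the latter. A point of $\mathcal W(R)$ yields the isometry $x(y,\zeta)\in X(R)$. By lemma 6.2, it remains to show that $\mathcal W(k)\ne\emptyset$ for every residue field $k=R/\mathfrak m$. By proposition 5.1 (ii), it is enough to satisfy (a) in such a way that $y\in X(k)$.

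If $k$ is not small, proposition 5.1 (i) gives an admissible $t\in S\otimes k$. We take $t_i=t$ for all $i$, and then $y=x(t)\in X(k)$.

Suppose that $k=\F_q$ is small. Then $k'=R'\otimes k$ is the field with $q^p$ elements, which is not small. So the set $O$ of admissible elements of $S\otimes k'$ is not empty. Let $H$ be the subgroup of $\GL(V'_{k'})$ generated by the elements $x(t)x(t')^{-1}$ with $t,t'\in O$. Let $C\subset X(k')$ be the set of all alternating products $x(t_1)x(t_2)^{-1}\cdots x(t_L)$ with $t_i\in O$.

Every element of $H$ is a product of at most $|H|\le q_0^{pr^2}$ of the generators, and the identity is among these generators. Hence $C=H\,x(t)$ for any $t\in O$. As $\dim V'_{k'}\le r$, it follows that $|C|$ divides $|\GL_r(\F_{q^p})|$. By Fermat's little theorem,
$$|\GL_r(\F_{q^p})|=\prod_{i=0}^{r-1}(q^{pr}-q^{pi})\equiv|\GL_r(\F_q)|\not\equiv0\pmod p .$$
The group $\mathrm{Gal}(k'/k)$ has order $p$. It acts on $C$, because the formation of $x(g,t)$ commutes with base change. Since $p$ does not divide $|C|$, it fixes some $y\in C$. This $y$ lies in $X(k)$, as required.

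\sect{7. Fields, Dedekind rings and group actions}

The first two corollaries extend theorems 7.1, 8.2 and 11.2 of [6] to the dyadic case, and to systems that may include quadratic forms.

\textbf{7.1. Corollary } \textit{Let $K$ be a field of any characteristic. Two systems over $K$ that become isometric over an extension of odd degree are isometric. This applies in particular to sesquilinear forms, to families of quadratic forms, and to bilinear or quadratic forms invariant under a group.}

\textbf{Proof. } The extension is a tower of simple extensions of odd degree. Apply theorem 6.1 to each step.

\textbf{7.2. Corollary } \textit{Let $R$ be a semilocal Dedekind domain with perfect residue fields, for instance the ring of integers of a local field. Let $S\supset R$ be a Dedekind domain that is finite over $R$, of odd rank. Two systems over $R$ that become isometric over $S$ are isometric.}

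\textbf{Proof. } For a maximal ideal $\mathfrak m$ of $R$, the algebra $S/\mathfrak mS$ is a product of algebras $k'[\varepsilon]/(\varepsilon^d)$ with $k'$ separable over $R/\mathfrak m$. Hence $S$ is curvilinear.

The next statement is known for fields ([5], [1]), and for abelian groups over any ring, provided that a normal basis exists [15]. We deduce it from descent as in [5].

\textbf{7.3. Corollary } \textit{Let $R$ be an LG ring, $G$ a finite group of odd order and $S$ a $G$-Galois algebra over $R$. Then $S$ has a normal basis that is orthonormal for the trace form.}

\textbf{Proof. } Take $A=R[G]$, and compare $S$ and the split $G$-Galois algebra $\prod_GR$, each with its trace form. The two $G$-algebras become isomorphic over $S$, which is \'etale of odd rank. By theorem 6.1 there is a $G$-equivariant isometry $\prod_GR\to S$. The image of the standard basis is the required basis.

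\sect{8. A counterexample with two generators}

We now show that the hypothesis on $S$ in theorem 6.1 cannot be removed, or even replaced by the hypothesis that $S$ is a complete intersection.

\textbf{8.1. Theorem } \textit{There exist a finite local ring $R$ of characteristic $2$, an algebra $S=R[u,v]/(F,G)$ which is free of rank $9$, and an $R$-algebra $E$, free of finite rank and with an $R$-linear involution, with the following property. Two unimodular hermitian forms of rank one over $E$ are not isometric, but become isometric over $S$.}

All rings in this section have characteristic $2$. Let $S$ be a commutative algebra, free of finite rank over $R$. Then $\Tr(z^2)=\Tr(z)^2$ for all $z\in S$. We consider the following condition on $S$.

\begin{quote}
$(*)$ There is a bilinear form $\psi:S\times S\to R$ such that
$$\psi(z,z')+\psi(z',z)=\Tr(zz')+\Tr(z)\Tr(z')\quad\text{for all } z,z'\in S,$$
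and such that for each $z'\in S$ there is a linear form $\mu:S\to R$ with $\psi(z,z')^2=\mu(z^2)$ for all $z\in S$.
\end{quote}

Squaring is additive, so the second requirement can be tested on a basis. It follows that $(*)$ is preserved by base change. It also passes to direct factors of $S$, by restriction.

Suppose that $R\subset S$ are domains and that the extension of fraction fields is separable. Then every linear form on $S$ is $z\mapsto\Tr(\xi z)$ for a unique $\xi\in\mathrm{Frac}\,S$. The squares span $\mathrm{Frac}\,S$ over $\mathrm{Frac}\,R$, and hence
\begin{equation}
\Tr(\xi z)^2=\Tr(\xi'z^2)\ \text{ for all } z\in S\quad\Longrightarrow\quad\xi'=\xi^2.
\end{equation}

\textbf{8.2. Proposition } \textit{Let $R$ be a local domain. Let $S$ be a domain which is a free $R$-algebra of odd rank $n$, with separable extension of fraction fields. There exist an $R$-algebra $E$, free of finite rank, an $R$-linear involution $*$ of $E$ and a unit $\beta=\beta^*$ of $E$ such that:}

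\textit{(i) $\beta=g^*g$ for some unit $g$ of $E\otimes S$;}

\textit{(ii) if $\beta=x^*x$ for some $x\in E$, then $S$ satisfies $(*)$.}

\textbf{Proof. } As $\Tr(1)=1$, we have $S=R\oplus\ker\Tr$. Choose a basis $s_1,\dots,s_{n-1}$ of $\ker\Tr$ and write
$$s_is_j=\varphi_{ij}+\sum_k\gamma_{ij}^ks_k .$$
Then $\varphi_{ij}=\Tr(s_is_j)$ and $\varphi_{ii}=0$. Let $E$ be the free associative algebra $R\langle y_1,\dots,y_{n-1}\rangle$ modulo all words of length $5$, and let $\mathfrak a$ be the ideal generated by the $y_i$. With $\tau=\id\otimes\Tr:E\otimes S\to E$, set
$$g=1+\sum_iy_i\otimes s_i,\qquad\beta=\tau(g^{-1})^{-1}\in1+\mathfrak a .$$
Then $\beta g^{-1}-1$ lies in $\mathfrak a\otimes\ker\Tr$. So there is a unique $R$-linear anti-endomorphism $*$ of $E$ whose $S$-linear extension satisfies $g^*=\beta g^{-1}$. We have
$$(\beta^{-1})^*=\tau\big((g^*)^{-1}\big)=\tau(g\beta^{-1})=\beta^{-1},\qquad g^{**}=(g^*)^{-1}\beta^*=g.$$
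Thus $*$ is an involution, $\beta^*=\beta$, and (i) holds. Expanding $g^*g=\beta$ gives
\begin{equation}
\beta=1+\sum_{i,j}\varphi_{ij}y_i^*y_j,\qquad y_k+y_k^*=\sum_{i,j}\gamma_{ij}^ky_i^*y_j .
\end{equation}
In particular $y_k^*\equiv y_k$ modulo $\mathfrak a^2$, so $*$ acts on $\mathfrak a^d/\mathfrak a^{d+1}$ by reversing words. Consequently, if $w\in\mathfrak a^d$, every palindrome of length $d$ has coefficient $0$ in $w+w^*$.

Suppose that $x^*x=\beta$. The constant term of $x$ has square $1$, so $x=1+x_1$ with $x_1\in\mathfrak a$. By (2),
\begin{equation}
x_1^*x_1=w+w^*,\qquad\text{where}\quad w=x_1+\sum_{i<j}\varphi_{ij}y_i^*y_j .
\end{equation}

Write $x_1\equiv\sum\lambda_ky_k$ modulo $\mathfrak a^2$. The coefficient of $y_iy_i$ in (3) gives $\lambda_i^2=\sum_k\lambda_k\gamma_{ii}^k$. Hence the linear form $\lambda$ on $S$ with $\lambda(1)=0$ and $\lambda(s_k)=\lambda_k$ satisfies $\lambda(z)^2=\lambda(z^2)$ for all $z$. By (1), it is given by an element $\xi$ with $\xi=\xi^2$. Since $\Tr(\xi)=\lambda(1)=0$, we get $\xi=0$. Therefore $x_1$ and $w$ lie in $\mathfrak a^2$, and $w+w^*\in\mathfrak a^4$.

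Write $x_1\equiv\sum\psi_{ij}y_iy_j$ and $w\equiv\sum w_{ij}y_iy_j$ modulo $\mathfrak a^3$. The matrix $(w_{ij})$ is symmetric, and this means that
\begin{equation}
\psi_{ij}+\psi_{ji}=\varphi_{ij}.
\end{equation}
Adding to $w$ an element fixed by $*$ does not change $w+w^*$. After adding $\sum w_{ij}y_i^*y_j$, we may assume that $w\in\mathfrak a^3$. The class of $w$ in $\mathfrak a^3/\mathfrak a^4$ is then invariant under reversal. After adding an element $w_3+w_3^*$ with $w_3\in\mathfrak a^3$, we may assume that this class involves only palindromes. In other words,
$$w=\sum_{j,k}\mu_{jk}\,y_j^*y_ky_j+w_4\qquad\text{with } \mu_{jk}\in R,\ w_4\in\mathfrak a^4 .$$
Then $x_1^*x_1=\sum\mu_{jk}\,y_j^*(y_k+y_k^*)y_j+w_4+w_4^*$. Comparing the coefficients of $y_jy_iy_iy_j$ with the help of (2), we obtain
\begin{equation}
\psi_{ij}^2=\sum_k\mu_{jk}\gamma_{ii}^k .
\end{equation}

Define $\psi$ by $\psi(s_i,s_j)=\psi_{ij}$ and $\psi(1,S)=\psi(S,1)=0$. Define linear forms $\mu_j$ by $\mu_j(s_k)=\mu_{jk}$ and $\mu_j(1)=0$. Then (4) is the first requirement of $(*)$. Equation (5) says that $\psi(z,s_j)^2=\mu_j(z^2)$ for all $z$, which gives the second.

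\textbf{8.3. Proposition } \textit{Let $R=\F_2[[a,b,c,d,c',d']]$ and $S=R[u,v]/(F,G)$, where
$$F=u(u^2+au+bv+c)+c',\qquad G=v(v^2+av+buv+d)+d'.$$
Then $S$ is a domain, free of rank $9$ over $R$, with separable extension of fraction fields. It does not satisfy $(*)$.}

\textbf{Proof. } For the graded lexicographic order with $v>u$, the leading terms of $F$ and $G$ are $u^3$ and $v^3$. So $S$ is free with basis $u^iv^j$, $0\le i,j\le2$. Its closed fibre $\F_2[u,v]/(u^3,v^3)$ is local, so $S$ is a complete local ring. Eliminating $c'$ and $d'$ gives $S=\F_2[[a,b,c,d,u,v]]$, which is a domain. The Jacobian of $(F,G)$ reduces to $u^2v^2\ne0$ in the closed fibre, and this proves separability.

Let $k$ be the fraction field of $\F_2[[c,d]]$ and let $R_1=k[[a,b]]$, with maximal ideal $\mathfrak n$. Map $R$ to $R_1$ by sending $c'$ and $d'$ to $0$. The algebra
$$Q=R_1[u,v]/(u^2+au+bv+c,\ \ v^2+av+buv+d)$$
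is free of rank $4$ over $R_1$, and $Q/\mathfrak nQ$ is the field $k_1=k(\sqrt c,\sqrt d)$. Hence $Q$ is a regular local ring with parameters $a,b$, and $u,v$ are units of $Q$. Thus $Q$ is both a quotient of $S\otimes_RR_1$ and its localization at $uv$, so it is a direct factor. It suffices to show that $Q$ does not satisfy $(*)$ over $R_1$.

The Jacobian of the two equations of $Q$ is
$$J=a^2+abu+b^2v .$$
We use Tate's formula for finite flat complete intersections ([14], appendix): the $Q$-module $\mathrm{Hom}_{R_1}(Q,R_1)$ is free on a generator $\eta$ such that $\Tr(z)=\eta(Jz)$ for all $z\in Q$. Since $J\neq0$, the extension of fraction fields is separable. The linear forms on $Q$ are the forms $\Tr(\xi\,\cdot)$ with $\xi\in J^{-1}Q$.

The initial form of $J$ in the graded ring $k_1[a,b]$ is $a^2+\sqrt c\,ab+\sqrt d\,b^2$. It has no repeated factor, because its middle coefficient is not zero. So $J$ is squarefree in the factorial ring $Q$.

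Suppose that $\psi$ is as in $(*)$, and let $z'\in Q$. Write $\psi(\cdot,z')=\Tr(\xi\,\cdot)$. By (1), both $\xi$ and $\xi^2$ lie in $J^{-1}Q$. Then $J$ divides $(J\xi)^2$, so it divides $J\xi$, and $\xi\in Q$. Hence $\psi(z,z')=\Tr(z\,\chi(z'))$ for an $R_1$-linear map $\chi:Q\to Q$.

For $z,z'\in Q$, put $w=z\chi(z')+z'\chi(z)+zz'$. Since $\Tr(Q)\subset\mathfrak n^2$, the first requirement of $(*)$ gives
$$a^2\eta(w)+ab\,\eta(uw)+b^2\eta(vw)=\Tr(w)=\Tr(z)\Tr(z')\in\mathfrak n^4 .$$
Therefore $\eta(w)$, $\eta(uw)$ and $\eta(vw)$ all lie in $\mathfrak n$. Reduce modulo $\mathfrak n$, and let $\dagger$ denote the adjoint for the nondegenerate symmetric form $\bar\eta(zz')$ on the $k$-vector space $k_1$. The three conditions read
$$\bar\chi+\bar\chi^\dagger=1,\qquad u\bar\chi+\bar\chi^\dagger u=u,\qquad v\bar\chi+\bar\chi^\dagger v=v .$$
Substituting the first into the other two shows that $\bar\chi$ commutes with $u$ and $v$. So $\bar\chi$ is multiplication by an element of $k_1$, and is self-adjoint. The first condition now gives $0=1$, a contradiction.

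\textbf{Proof of theorem 8.1. } Take $R$ and $S$ as in proposition 8.3, and $E$, $*$, $\beta$ as in proposition 8.2. The equation $x^*x=\beta$ has an invertible solution in $E\otimes S$ and no solution in $E$.

Let $\mathfrak m$ be the maximal ideal of $R$. The solutions of this equation in the finite rings $E/\mathfrak m^NE$ form an inverse system of finite sets, whose limit is the set of solutions in $E$. Hence one of these sets is empty. For this $N$, replace $R$, $S$ and $E$ by their reductions modulo $\mathfrak m^N$. The hermitian forms $(x,y)\mapsto x^*y$ and $(x,y)\mapsto x^*\beta y$ on $E$ are then isometric over $S$ but not over $R$.

\bigskip\bigskip

{\bf Bibliography}

[1] E. Bayer-Fluckiger, Self-dual normal bases, {\it Indag. Math.} {\bf 51} (1989), 379--383.

[2] E. Bayer-Fluckiger, U. A. First, Patching and weak approximation in isometry groups, {\it Trans. Amer. Math. Soc.} {\bf 369} (2017); arXiv:1504.01280.

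[3] E. Bayer-Fluckiger, U. A. First, D. A. Moldovan, Hermitian categories, extension of scalars and systems of sesquilinear forms, {\it Pacific J. Math.} {\bf 270} (2014); arXiv:1304.6888.

[4] E. Bayer-Fluckiger, U. A. First, R. Parimala, On the Grothendieck--Serre conjecture for classical groups, {\it J. London Math. Soc.} {\bf 106} (2022); arXiv:1911.07666.

[5] E. Bayer-Fluckiger, H. W. Lenstra, Jr., Forms in odd degree extensions and self-dual normal bases, {\it Amer. J. Math.} {\bf 112} (1990), 359--373.

[6] E. Bayer-Fluckiger, D. A. Moldovan, Sesquilinear forms over rings with involution, {\it J. Pure Appl. Algebra} {\bf 218} (2014); arXiv:1301.0003.

[7] G. Berhuy, C. Frings, J.-P. Tignol, Galois cohomology of the classical groups over imperfect fields, {\it J. Pure Appl. Algebra} {\bf 211} (2007), 307--341.

[8] D. R. Estes, R. M. Guralnick, Module equivalences: local to global when primitive polynomials represent units, {\it J. Algebra} {\bf 77} (1982), 138--157.

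[9] U. A. First, Witt's extension theorem for quadratic spaces over semiperfect rings, {\it J. Pure Appl. Algebra} {\bf 219} (2015); arXiv:1408.0522.

[10] P. Gille, E. Neher, Springer's odd degree extension theorem for quadratic forms over semilocal rings, {\it Indag. Math.} {\bf 32} (2021), 1290--1310.

[11] P. Gille, E. Neher, Quadratic spaces and orthogonal groups over semilocal rings, arXiv:2606.30057 (2026).

[12] D. W. Hoffmann, Similarity of quadratic and symmetric bilinear forms in characteristic 2, arXiv:2006.04741 (2020).

[13] M. G. Krein, M. A. Naimark, The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations, {\it Linear and Multilinear Algebra} {\bf 10} (1981), 265--308.

[14] B. Mazur, L. Roberts, Local Euler characteristics, {\it Invent. Math.} {\bf 9} (1970), 201--234.

[15] M. Mazur, Remarks on normal bases, {\it Colloq. Math.} {\bf 87} (2001); arXiv:math/9710223.

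[16] H.-G. Quebbemann, W. Scharlau, M. Schulte, Quadratic and hermitian forms in additive and abelian categories, {\it J. Algebra} {\bf 59} (1979), 264--289.

\end{document}
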